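\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sed}{\mathscr{C}}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\title{Sedentariness in vertex-transitive graphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum walk, Sedentary vertex, Cayley graph, Association scheme, Roots of unity}
\subjclass[2020]{Primary 05C25; Secondary 05C50, 05E30, 11H06, 81P45}

\begin{abstract}
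The sedentariness of a vertex $u$ in a graph with adjacency matrix $A$ is the infimum of $|\exp(\ii tA)_{u,u}|$ over all real $t$. Meagher, Monterde and Nguyen proved that it is positive in every integral Cayley graph of odd order $n$, with a lower bound smaller than $n^{-3n}$. We raise the bound to $n^{-n}$. We also extend it to integral graphs of odd order with a solvable vertex-transitive group, and to all integral vertex-transitive graphs of odd prime power order. Some such hypothesis is needed, for we construct an integral vertex-transitive graph of odd order that is not sedentary. More generally, the graphs in the tensor powers of an integral association scheme are all sedentary if and only if its nontrivial multiplicities have a common factor. Using the reverse Minkowski theorem, we find integral Cayley graphs of odd order with sedentariness at most $\exp(-n^{1/2-o(1)})$, so no polynomial or quasipolynomial bound exists. Finally, we show that $\exp(\ii tA)_{u,u}$ has no real zero in a Cayley graph of odd order whose eigenvalues generate a field of degree at most three.
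\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite simple graph with $n$ vertices and adjacency matrix $A$. The \emph{continuous quantum walk} on $\Gamma$ is governed by the unitary matrices
\[
U(t)=e^{\ii tA},\qquad t\in\R.
\]
A walker released at a vertex $u$ is found there at time $t$ with probability $|U(t)_{u,u}|^2$, so we call $U(t)_{u,u}$ the \emph{return amplitude} at $u$. The \emph{sedentariness} of $u$ is
\[
\sed=\inf_{t\in\R}|U(t)_{u,u}|.
\]
The vertex is \emph{sedentary} when $\sed>0$, and the graph is \emph{sedentary} when all of its vertices are. The notion goes back to Godsil \cite{God} and was developed for single vertices by Monterde \cite{Mon1,Mon2}; see also \cite{MM}. The rows of $U(t)$ are unit vectors, so the probability of transfer from $u$ to another vertex never exceeds $1-\sed^2$.

Meagher, Monterde and Nguyen \cite[Theorems 5.18 and 6.3]{MMN} proved that every integral Cayley graph of odd order is sedentary, with
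\begin{equation}\label{eq:old}
\sed\geq \frac{1}{n^{2n}(2n)^{(2n+1)/2}}.
\end{equation}
We know of no later improvement. Their theorem leaves open how small $\sed$ can really be, and whether the graph has to be Cayley or integral.

Let $\sed_n$ be the least sedentariness of an integral Cayley graph of odd order at most $n$. We prove that, for an absolute constant $c>0$ and all large $n$,
\begin{equation}\label{eq:main}
n^{-n}\ \leq\ \sed_n\ \leq\ \exp\!\Big(-\frac{c\sqrt n}{(\log n)^{3/4}}\Big).
\end{equation}
The lower bound exceeds the cube root of the one in \eqref{eq:old}, and it holds for a wider class of graphs. The upper bound shows that the worst case is exponentially small in a power of $n$. We do not determine this power, which \eqref{eq:main} places between $\frac12$ and $1$. At each fixed time $2\pi/3^j$ with $j\geq2$, however, our upper and lower bounds agree up to a constant factor.

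Section \ref{sec:pre} fixes notation and recalls the results of \cite{MMN} that we improve. In Section \ref{sec:wr}, we prove the new lower bound for walk-regular graphs whose multiplicities satisfy a divisibility condition (Theorem \ref{thm:bound}). Section \ref{sec:vt} applies it to graphs of odd order with a solvable transitive group and to vertex-transitive graphs of odd prime power order (Theorem \ref{thm:vt}). In Section \ref{sec:schemes}, we show that the divisibility condition is necessary as well as sufficient for the tensor powers of an association scheme (Theorem \ref{thm:iff}), and we give a non-sedentary integral vertex-transitive graph of odd order (Example \ref{ex:counter}). Section \ref{sec:cayley} contains the construction behind the upper bound in \eqref{eq:main} (Theorem \ref{thm:small} and Corollary \ref{cor:main}). In Section \ref{sec:nonint}, we drop integrality and prove that the return amplitude still has no zero when the eigenvalues generate a field of degree at most three (Theorem \ref{thm:nonint}). We end with open problems in Section \ref{sec:future}.

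\section{Preliminaries}\label{sec:pre}

We write $\lambda_1\geq\dots\geq\lambda_n$ for the eigenvalues of $\Gamma$ and $m_\lambda$ for the multiplicity of $\lambda$. The graph is \emph{integral} if every $\lambda_j$ is an integer. Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $\omega=e^{2\pi\ii/3}$.

A graph is \emph{walk-regular} if every power of $A$ has constant diagonal. Vertex-transitive graphs and graphs in association schemes have this property. In a walk-regular graph,
\begin{equation}\label{eq:trace}
U(t)_{u,u}=\frac1n\sum_\lambda m_\lambda e^{\ii\lambda t}
\end{equation}
for every vertex $u$, where $\lambda$ runs over the distinct eigenvalues. In particular, $\sed$ does not depend on $u$. If the valency is $d$, then $\lambda_1=d$ and $\lambda_n\geq-d$. Moreover, $d-\lambda_n$ is a Laplacian eigenvalue and hence at most $n$ \cite{BH}. Thus
\begin{equation}\label{eq:spread}
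d-\lambda_n\leq\min\{n,2d\}.
\end{equation}

\begin{definition}
Let $q\geq2$ be an integer. A walk-regular graph of valency $d\geq1$ is \emph{$q$-divisible} if $m_d\equiv1\pmod q$ and $q$ divides $m_\lambda$ for every eigenvalue $\lambda\neq d$.
\end{definition}

Such a graph has $n\geq3$. In this language, Theorems 5.12, 5.18 and 6.2 of \cite{MMN} read as follows.

\begin{thm}[\cite{MMN}]
A connected integral $q$-divisible graph is sedentary and satisfies \eqref{eq:old}. A Cayley graph of odd order with at least one edge is $2$-divisible.
\end{thm}

The idea of working modulo $q$ with the polynomial that records the spectrum, called the necklace polynomial in \cite{MMN}, is theirs. We use it in Sections \ref{sec:wr} and \ref{sec:nonint}.

\section{Walk-regular graphs}\label{sec:wr}

The proof of \eqref{eq:old} uses the Sylvester matrix of a polynomial of degree $m$ and its reciprocal, which has order $2m$. We use instead a matrix of order $m+1$, of a type familiar from the Schur--Cohn stability test \cite{Jury}, and we exploit the nonnegativity of the coefficients. Bounds of the general shape $n^{-O(m)}$ also follow from root separation, as in \cite[Section 4]{DH}. Our concern is the exponent.

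\begin{lem}\label{lem:poly}
Let $P(x)=\sum_{j=0}^m a_jx^j$ have nonnegative integer coefficients, where $m\geq1$ and $n=P(1)\geq2$. Suppose that, for some $q\geq2$, we have $a_m\equiv1$ and $a_0\equiv\dots\equiv a_{m-1}\equiv0\pmod q$. If $|z|=1$, then
\[
|P(z)|\geq\frac{n}{\sqrt{e(m+1)}}\Big(\frac{\sqrt2}{n}\Big)^m.
\]
\end{lem}

\begin{proof}
The right side is less than $1$. If some $a_j$ exceeds $n/2$, then $|P(z)|\geq2a_j-n\geq1$. So we may assume that every $a_j$ is at most $n/2$, and then $\sigma:=\sum_j a_j^2\leq n^2/2$.

Put $a_j=0$ for $j<0$ and for $j>m$. Let $S$ be the square matrix with rows
\[
\vv r_0=(a_j)_{j=0}^m,\qquad \vv r_k=(a_{j+k}+a_{j-k})_{j=0}^m\quad(1\leq k\leq m).
\]
Modulo $q$, row $k$ has a $1$ in column $m-k$ and zeros elsewhere, so $\det S\neq0$. The rows sum to $(n,\dots,n)$, so $n$ divides $\det S$. Hence $|\det S|\geq n$.

Let $\vv b$ be the real solution of $S\vv b=(1,0,\dots,0)^T$, and put $B(x)=\sum_{j=0}^m b_jx^j$. Then
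\[
P(x)B(1/x)+P(1/x)B(x)=2\,\vv r_0\vv b+\sum_{k=1}^m(\vv r_k\vv b)(x^k+x^{-k})=2.
\]
For $|z|=1$, this says that $P(z)\overline{B(z)}$ has real part $1$. Therefore $|P(z)|\geq1/|B(z)|$. By Cramer's rule, $B(z)\det S$ is the determinant of the matrix obtained from $S$ by replacing $\vv r_0$ with $(1,z,\dots,z^m)$. Hadamard's inequality now gives
\begin{equation}\label{eq:had}
|B(z)|\leq\frac{\sqrt{m+1}}{n}\prod_{k=1}^m\|\vv r_k\|.
\end{equation}

For fixed $j$, we have $\sum_{k=1}^m(a_{j+k}^2+a_{j-k}^2)=\sigma-a_j^2$. Also, each pair of distinct indices arises at most once as $\{j-k,j+k\}$. Consequently,
\[
\sum_{k=1}^m\|\vv r_k\|^2\leq m\sigma+2\sum_{i<j}a_ia_j=(m-1)\sigma+n^2\leq\frac{(m+1)n^2}{2}.
\]
By the inequality of arithmetic and geometric means, the product in \eqref{eq:had} is at most $(1+1/m)^{m/2}(n/\sqrt2)^m\leq\sqrt e\,(n/\sqrt2)^m$. The lemma follows.
\end{proof}

\begin{thm}\label{thm:bound}
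Let $\Gamma$ be an integral $q$-divisible graph of valency $d$. Let $g$ be the greatest common divisor of the numbers $d-\lambda_j$, and let $m=(d-\lambda_n)/g$. Then
\begin{equation}\label{eq:new}
\sed\geq\frac{1}{\sqrt{e(m+1)}}\Big(\frac{\sqrt2}{n}\Big)^m.
\end{equation}
In particular, $\sed\geq n^{-n}$ and $\sed\geq\frac12n^{-m}\geq\frac12n^{-2d}$.
\end{thm}

\begin{proof}
The polynomial $P(x)=\sum_\lambda m_\lambda x^{(\lambda-\lambda_n)/g}$ satisfies the hypotheses of Lemma \ref{lem:poly}. By \eqref{eq:trace}, $|U(t)_{u,u}|=|P(e^{\ii gt})|/n$, which proves \eqref{eq:new}.

The right side of \eqref{eq:new} decreases with $m$, and $m\leq n$ by \eqref{eq:spread}. Since $2^n\geq e(n+1)$ for $n\geq4$, we get $\sed\geq n^{-n}$ for these $n$. If $n=3$, then $\Gamma=K_3$ and $\sed=\frac13$. The last two inequalities follow from $2^m\geq m+1$ and $m\leq2d$.
\end{proof}

For comparison, the proof of \cite[Theorem 5.18]{MMN} yields $n^{-2m}(2m)^{-(2m+1)/2}$ with $m=d-\lambda_n$. At rational multiples of $\pi$, we may also apply the usual norm bound for sums of roots of unity \cite{Mye}.

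\begin{prop}\label{prop:norm}
If $\Gamma$ is integral and $q$-divisible, then $|U(2\pi/M)_{u,u}|\geq n^{-\varphi(M)/2}$ for every integer $M\geq3$.
\end{prop}

\begin{proof}
The algebraic integer $\beta=nU(2\pi/M)_{u,u}$ lies in $\Q(e^{2\pi\ii/M})$ and is nonzero by Theorem \ref{thm:bound}. Its $\varphi(M)$ Galois images have modulus at most $n$, and two of them are $\beta$ and $\bar\beta$. Taking the norm gives $1\leq|\beta|^2n^{\varphi(M)-2}$.
\end{proof}

\section{Vertex-transitive graphs}\label{sec:vt}

We now remove the need for a regular group of automorphisms. This step uses only classical group theory, namely Burnside's argument on real characters and the theorems of Sylow and Hall.

\begin{lem}\label{lem:groups}
Let $\Gamma$ be a vertex-transitive graph of odd order $n$ with at least one edge. Then $\Gamma$ is $2$-divisible in each of the following cases.
\begin{enumerate}
\item Some transitive group of automorphisms has odd order, as happens for a Cayley graph.
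\item Some transitive group of automorphisms is solvable.
\item The number $n$ is a prime power.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $H$ is a transitive group of odd order. Fix an eigenvalue $\lambda$, and let $\psi$ be the character of $H$ on the space $W$ of real $\lambda$-eigenvectors orthogonal to the all-ones vector. By transitivity, $H$ fixes no nonzero vector of $W$. The nonidentity elements of $H$ fall into pairs $\{h,h^{-1}\}$, and $\psi(h^{-1})=\psi(h)$. Hence
\[
0=\sum_{h\in H}\psi(h)=\dim W+2\alpha
\]
for an algebraic integer $\alpha$, and so $\dim W$ is even. This settles (1).

In the other cases, let $G$ be a transitive group, chosen to be solvable in case (2). Then $G$ has a subgroup $H$ of odd order whose index is prime to $n$. In case (2), take a Hall subgroup for the set of odd primes \cite{Hall}. In case (3), take a Sylow subgroup for the prime dividing $n$. The stabilizer $G_u$ has index $n$, so $G=HG_u$. Thus $H$ is transitive and (1) applies.
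\end{proof}

Combining this lemma with Theorem \ref{thm:bound} gives our extension of \cite[Theorem 6.3]{MMN}.

\begin{thm}\label{thm:vt}
Let $\Gamma$ be an integral graph as in Lemma \ref{lem:groups}. Then $\Gamma$ is sedentary and satisfies \eqref{eq:new}. In particular, $\sed\geq n^{-n}$.
\end{thm}

\section{Association schemes}\label{sec:schemes}

It is natural to hope that Theorem \ref{thm:vt} holds for all integral vertex-transitive graphs of odd order. We show that it does not, by proving a converse to the divisibility criterion.

Let $\mathcal X$ be a symmetric association scheme on $v\geq2$ points, with classes $A_0=I,A_1,\dots,A_s$. Let $E_0=J/v,E_1,\dots,E_s$ be its primitive idempotents, with ranks $m_0=1,m_1,\dots,m_s$ (see \cite{BH}). A \emph{graph in $\mathcal X$} is one whose adjacency matrix is a sum of nonidentity classes. We call $\mathcal X$ \emph{integral} if each $A_j$ has integer eigenvalues, in which case each $E_i$ has rational entries. The classes and idempotents of the \emph{tensor power} $\mathcal X^{\otimes k}$ are the $k$-fold Kronecker products of those of $\mathcal X$.

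Our first lemma replaces edge weights by graphs. Congruences of this kind are also used to study state transfer in products of complete graphs \cite{LLZZ}.

\begin{lem}\label{lem:weights}
Let $A_0,\dots,A_s$ be the classes of an integral scheme, and let $W=\sum_j w_jA_j$ with $w_j\in\Z$. Let $B_0,\dots,B_s$ be commuting adjacency matrices of integral graphs, such that all eigenvalues of $B_j$ are congruent to $w_j$ modulo $M$. Then $\sum_jA_j\otimes B_j$ is the adjacency matrix of an integral graph, and for this graph $U(2\pi/M)=e^{2\pi\ii W/M}\otimes I$.
\end{lem}

\begin{proof}
The $A_j$ have disjoint supports and the $B_j$ have zero diagonal, so the sum is an adjacency matrix. Let $\vv x$ be a common eigenvector of the $A_j$, with eigenvalues $\alpha_j$, and let $\vv y$ be one of the $B_j$, with eigenvalues $\beta_j$. The eigenvalue on $\vv x\otimes\vv y$ is $\sum_j\alpha_j\beta_j\equiv\sum_j\alpha_jw_j\pmod M$. Vectors of this form span the space.
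\end{proof}

\begin{lem}\label{lem:partition}
Suppose that $\gcd(m_1,\dots,m_s)=1$, and let $p$ be a prime dividing $v$. For large $k$, the $(s+1)^k$ products $m_{i_1}\cdots m_{i_k}$ can be split into $p$ parts, each with sum $v^k/p$.
\end{lem}

\begin{proof}
Let $\mu=\max_i m_i$, so that $\mu<v$. If $\mu=1$, then all products equal $1$ and the claim is clear. Suppose that $\mu\geq2$ and that $k$ is large. Since $m_0=1$, each of $m_1,\dots,m_s$ and $\mu,\dots,\mu^{k-1}$ occurs at least $k$ times among the products. We may therefore set aside $p-1$ disjoint \emph{kits}, each made of $\mu$ copies of every $m_i$ with $i\geq1$ and $\mu$ further copies of every $\mu^j$ with $1\leq j<k$. Together the kits have sum at most $(p-1)(\mu v+2\mu^k)\leq v^k/p$.

Every integer $T$ with $\mu v\leq T<\mu v+\mu^k$ is a subsum of a kit. Indeed, the gcd condition gives integers $0\leq x_i<\mu$ such that $T'=T-\sum_{i\geq1} x_im_i$ is a multiple of $\mu$. We have $0\leq T'<\mu^k+\mu^{k-1}$. If $T'<\mu^k$, use its expansion in base $\mu$. Otherwise, use $\mu$ copies of $\mu^{k-1}$ and expand what remains.

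Now fill $p-1$ parts in turn. Add products from outside the kits until the shortfall from $v^k/p$ first drops below $\mu v+\mu^k$. No product exceeds $\mu^k$, so the shortfall is then at least $\mu v$, and a kit completes the part. The products outside the kits have sum at least $(p-1)v^k/p$, so they do not run out. Everything left over forms the last part.
\end{proof}

\begin{thm}\label{thm:iff}
Let $\mathcal X$ be an integral symmetric association scheme. The following are equivalent.
\begin{enumerate}
\item We have $\gcd(m_1,\dots,m_s)>1$.
\item For all $k\geq1$, every graph in $\mathcal X^{\otimes k}$ is sedentary.
\end{enumerate}
\end{thm}

\begin{proof}
If the gcd is $q>1$, then every graph in $\mathcal X^{\otimes k}$ with an edge is integral and $q$-divisible. So Theorem \ref{thm:bound} gives (2).

Suppose that the gcd is $1$, and take $p$ and $k$ as in Lemma \ref{lem:partition}. Grouping the idempotents of $\mathcal X^{\otimes k}$ gives rational projections $F_0,\dots,F_{p-1}$, each of rank $v^k/p$, with sum $I$. Choose a positive integer $L$ such that $W=L\sum_c cF_c$ has integer entries. Write $L=p^{f-1}L'$ with $p\nmid L'$, and put $M=p^f$. Then
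\[
\operatorname{tr}e^{2\pi\ii W/M}=\frac{v^k}{p}\sum_{c=0}^{p-1}e^{2\pi\ii L'c/p}=0.
\]

For $0\leq l<M$, consider the Cartesian product of $l$ complete graphs followed by $M-l$ empty graphs, each on $v^f$ vertices. This is a graph in $\mathcal X^{\otimes fM}$. Since $M$ divides $v^f$, all of its eigenvalues are congruent to $-l$ modulo $M$. These graphs supply the matrices $B_j$ that Lemma \ref{lem:weights} requires for $W$. We obtain a graph in $\mathcal X^{\otimes(k+fM)}$ for which $U(2\pi/M)$ has trace zero. By \eqref{eq:trace}, this graph is not sedentary.
\end{proof}

The Johnson scheme $J(6,2)$ has $15$ points and multiplicities $1,5,9$. So Theorem \ref{thm:iff} yields non-sedentary integral vertex-transitive graphs whose order is a power of $15$. Here is a concrete variant.

\begin{expl}\label{ex:counter}
In $J(6,2)$, let $A_1$ join intersecting pairs and $A_2$ join disjoint pairs. Then $E_0=J/15$ and $E_1=\frac13I+\frac1{12}A_1-\frac16A_2$, so each $60E_i$ has integer entries. The scheme on $\Z_3^2$ with classes $\{\pm g\}$ has multiplicities $1,2,2,2,2$, and nine times each of its idempotents has integer entries. The tensor product of the two schemes has $135$ points, and its multiplicities split as
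\[
9+18+18\ =\ 5+10+10+10+10\ =\ 1+2+2+2+2+18+18\ =\ 45.
\]
Let $F_0,F_1,F_2$ be the corresponding projections. Then $W=540(F_1+2F_2)$ has integer entries, and $e^{2\pi\ii W/81}$ has trace $45(1+\omega^{20}+\omega^{40})=0$.

Order the $82$ lines through the origin of $\F_{81}^2$. For $2\leq l\leq82$, consider the Cayley graph whose connection set consists of the nonzero vectors on the first $l$ lines. Its eigenvalues lie in $\{80l,81-l,-l\}$, so they are all congruent to $-l$ modulo $81$. With these graphs, Lemma \ref{lem:weights} gives an integral graph on $135\cdot81^2=5\cdot3^{11}$ vertices such that $U(2\pi/81)_{u,u}=0$. The group $S_6\times\Z_3^{10}$ acts transitively on it. The graph is connected, since it contains a blow-up of $K_{81}\square K_{81}$ as a spanning subgraph.

Thus solvability cannot be omitted from Theorem \ref{thm:vt}, and prime powers cannot be replaced by numbers with two prime factors.
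\end{expl}

\section{Cayley graphs}\label{sec:cayley}

In this section, we prove the upper bound in \eqref{eq:main}. Throughout, $a\geq1$, $M=3^{a+1}$ and $\zeta=e^{2\pi\ii/M}$. We first find very small sums of powers of $\zeta$ under congruence conditions on the coefficients. We then realize these sums as return amplitudes.

\subsection{A lattice lemma}

Small sums of roots of unity have been studied since Myerson \cite{Mye}; see \cite{KL} and the recent papers \cite{Che,Kal}. The pigeonhole principle gives small differences of such sums, but it does not control the coefficients modulo $4$, as we must. We use two results on lattices instead.

\begin{thm}[Regev and Stephens-Davidowitz {\cite[Theorem 1.2]{RS}}]\label{thm:RM}
Let $L\subset\R^r$ be a lattice whose sublattices all have determinant at least $1$, and let $\tau=10(\log r+2)$. Then $\sum_{\vv y\in L}e^{-\pi\tau^2\|\vv y\|^2}\leq\frac32$.
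\end{thm}

\begin{thm}[Stuhler \cite{Stu}, Grayson \cite{Gra}]\label{thm:HN}
Let $L$ be a nonzero lattice. The quantity $\det(L')^{1/\operatorname{rank}L'}$ attains a minimum over the nonzero sublattices $L'$ of $L$, and one minimizer contains all the others.
\end{thm}

Index the coordinates of $\R^M$ by $\Z_M$, and put
\[
V=\{\vv x\in\R^M: x_j+x_{j+M/3}+x_{j+2M/3}=0\text{ for all }j\},\qquad\Lambda=V\cap\Z^M.
\]
The lattice $\Lambda$ is an orthogonal sum of $M/3$ hexagonal lattices of determinant $\sqrt3$. So it has rank $r=2M/3$, and $\det(\Lambda)^{1/r}=3^{1/4}$. The Gaussian argument in the next proof follows Banaszczyk \cite{Ban}.

\begin{lem}\label{lem:lattice}
Let $R\geq1$ and $\eta=27(\log M)^{3/2}R^{3/M}$. Every coset $\vv c+\Lambda$ in $V$ contains a vector $\vv x$ such that
\[
\max_j|x_j|\leq\eta\qquad\text{and}\qquad\Big|\sum_jx_j\zeta^j\Big|\leq\frac{\sqrt M\,\eta}{R}.
\]
\end{lem}

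\begin{proof}
The vectors $(\cos\frac{2\pi j}{M})_j$ and $(\sin\frac{2\pi j}{M})_j$ span a plane in $V$. If $\Pi$ is the orthogonal projection onto this plane, then $|\sum_jx_j\zeta^j|=\sqrt{M/2}\,\|\Pi\vv x\|$. Let $T=I+(R-1)\Pi$ and $L=T\Lambda$. Then $D:=\det(L)^{1/r}=3^{1/4}R^{3/M}$.

The cyclic shift of coordinates is an isometry of $V$ that commutes with $T$. It therefore preserves $L$ and the dual lattice $L^*$. Its characteristic polynomial on $V$ is the irreducible polynomial $1+x^{M/3}+x^{2M/3}$, so every nonzero invariant sublattice of $L^*$ has full rank. The largest minimizer in Theorem \ref{thm:HN} is invariant, and hence the minimum for $L^*$ equals $\det(L^*)^{1/r}=1/D$. So Theorem \ref{thm:RM} applies to $DL^*$.

Put $s=\tau D$. For $\vv y\in V$, Poisson summation gives
\[
\rho(\vv y):=\sum_{\vv x\in\vv y+L}e^{-\pi\|\vv x\|^2/s^2}=\frac{s^r}{\det L}\sum_{\vv w\in L^*}e^{-\pi s^2\|\vv w\|^2}e^{2\pi\ii\langle\vv w,\vv y\rangle}.
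\]
The last sum lies between $\frac12$ and $\frac32$. Thus any two values of $\rho$ have ratio at most $3$.

Choose $\vv X\in T\vv c+L$ at random, with probability proportional to $e^{-\pi\|\vv X\|^2/s^2}$. Let $h=\sqrt{\log M}$, and let $\vv v\in V$ with $\|\vv v\|\leq1$. Completing the square, we get
\[
\mathbb E\,e^{2\pi h\langle\vv v,\vv X\rangle/s}=e^{\pi h^2\|\vv v\|^2}\,\frac{\rho(T\vv c-hs\vv v)}{\rho(T\vv c)}\leq3e^{\pi h^2}.
\]
By Markov's inequality, $|\langle\vv v,\vv X\rangle|>hs$ with probability at most $6M^{-\pi}$.

Let $\vv x=T^{-1}\vv X\in\vv c+\Lambda$. Since $T^{-1}$ has norm at most $1$, each coordinate $x_j$ has the form $\langle\vv v,\vv X\rangle$ with $\|\vv v\|\leq1$. So do the two coordinates of $\Pi\vv X$ in an orthonormal basis of the plane. As $6(M+2)M^{-\pi}<1$, there is an outcome in which these $M+2$ numbers all have modulus at most $hs$. For this outcome, $\|\Pi\vv x\|=\|\Pi\vv X\|/R\leq\sqrt2\,hs/R$. Finally, $M\geq9$ gives $\tau\leq20\log M$, and so $hs\leq\eta$.
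\end{proof}

\subsection{Prescribing the return amplitude}

Let $H=\F_3^a\times\F_3^2$. For $X\subseteq H$ and $(\vv y,\vv z)\in H$, put
\[
\widehat X(\vv y,\vv z)=\sum_{(\vv x,\vv s)\in X}\omega^{\vv y\cdot\vv x+\vv z\cdot\vv s}.
\]
We use the same notation in each factor of $H$. If $X$ is \emph{symmetric}, meaning that $X=-X$, then these sums are integers congruent to $|X|$ modulo $3$.

We need two families of sets. The first imitates an edge weight on the characters with $\vv y=\vv0$. The second will make the contributions of all other characters cancel.

\begin{lem}\label{lem:sets}
The following hold.
\begin{enumerate}
\item For each $w\in\Z$, there is a symmetric set $X_w\subseteq H$ such that $\widehat X_w(\vv0,\vv z)\equiv w\pmod M$ for all $\vv z$, while $\widehat X_w(\vv y,\vv z)$ does not depend on $\vv z$ when $\vv y\neq\vv0$.
\item For each nonzero $\vv v\in\F_3^a$, there is a symmetric set $Y_{\vv v}\subseteq H$ such that $\widehat Y_{\vv v}(\vv y,\vv z)\equiv0\pmod M$ when $\vv y\neq\pm\vv v$. When $\vv y=\pm\vv v$, each of the residues $0,3^a,-3^a$ modulo $M$ occurs for three values of $\vv z$.
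\end{enumerate}
\end{lem}

\begin{proof}
Write $w\equiv w_1+3^aw_2\pmod M$ with $0\leq w_1<3^a$ and $w_2\in\{0,2,4\}$. Choose symmetric sets $P\subseteq\F_3^a$ and $Q\subseteq\F_3^2\setminus\{\vv0\}$ of sizes $w_1$ and $w_2$, and let
\[
X_w=(P\times\{\vv0\})\cup(\F_3^a\times Q).
\]
Then $\widehat X_w(\vv y,\vv z)=\widehat P(\vv y)$ for $\vv y\neq\vv0$, and $\widehat X_w(\vv0,\vv z)=w_1+3^a\widehat Q(\vv z)\equiv w\pmod M$. This proves (1).

For (2), let $f(s_1,s_2)=s_1$ if $s_2=0$, and let $f(s_1,s_2)=0$ otherwise. Put
\[
Y_{\vv v}=\{(\vv x,\vv s):\vv v\cdot\vv x=f(\vv s)\}.
\]
This set is symmetric because $f$ is odd. Summing over $\vv x$ first shows that $\widehat Y_{\vv v}(\vv y,\vv z)=0$ unless $\vv y=\alpha\vv v$ for some $\alpha\in\F_3$. In that case, writing $[\,\cdot\,]$ for the indicator of a condition, we have
\[
\widehat Y_{\vv v}(\alpha\vv v,\vv z)=3^{a-1}\sum_{\vv s}\omega^{\alpha f(\vv s)+\vv z\cdot\vv s}
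=M[\vv z=\vv0]+3^a\big([z_1=-\alpha]-[z_1=0]\big).
\]
The cases $\alpha=0$ and $\alpha=\pm1$ give the two assertions.
\end{proof}

The next construction places different hyperplanes over different elements of a second group, as McFarland \cite{McF} did to build difference sets.

\begin{prop}\label{prop:realize}
Let $K=5^k\geq M$. Let $n_0,\dots,n_{M-1}$ be nonnegative integers with sum $K$, such that $n_0\equiv1$ and $n_j\equiv0\pmod4$ for $j\neq0$. Then $\F_5^{k+1}\times H$, which has order $15KM$, has an integral Cayley graph with
\[
|U(2\pi/M)_{u,u}|=\frac{3}{KM}\Big|\sum_jn_j\zeta^j\Big|.
\]
\end{prop}

\begin{proof}
By a \emph{ray} we mean the set of four nonzero multiples of a nonzero vector over $\F_5$. The sum of an additive character over a ray is $4$ or $-1$. Let $\xi=e^{2\pi\ii/5}$.

Choose a function $c:\F_5^k\to\{0,\dots,M-1\}$ that is constant on rays, vanishes at $\vv0$, and takes each value $j$ exactly $n_j$ times. Choose an integer $K'$ with $KK'\equiv1\pmod M$, and put $w(\vv g)=K'\sum_{\vv p}c(\vv p)\xi^{-\vv p\cdot\vv g}$. Then $w$ is integer-valued and constant on rays. By Fourier inversion,
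\begin{equation}\label{eq:inv}
\sum_{\vv g\neq\vv0}w(\vv g)\xi^{\vv p\cdot\vv g}\equiv c(\vv p)-w(\vv0)\pmod M.
\end{equation}

Let $\vv v_1,\dots,\vv v_\ell$ represent the pairs $\pm\vv v$ of nonzero vectors in $\F_3^a$. Since $\ell<K$, we may choose distinct $\vv g_1,\dots,\vv g_\ell\in\F_5^k$. Take as connection set the disjoint union
\[
S=\bigcup_{\vv g\neq\vv0}\{(\vv g,0)\}\times X_{w(\vv g)}\ \ \cup\ \ \bigcup_{i=1}^{\ell}\bigcup_{\gamma\in\F_5^\times}\{(\gamma\vv g_i,\gamma)\}\times Y_{\vv v_i}.
\]
It is symmetric and omits the identity. The character indexed by $(\vv p,p',\vv y,\vv z)\in\F_5^k\times\F_5\times H$ has eigenvalue
\[
\lambda=\sum_{\vv g\neq\vv0}\xi^{\vv p\cdot\vv g}\,\widehat X_{w(\vv g)}(\vv y,\vv z)+\sum_{i=1}^{\ell}\varepsilon_i\,\widehat Y_{\vv v_i}(\vv y,\vv z),
\]
where $\varepsilon_i\in\{4,-1\}$ depends only on $i$, $\vv p$ and $p'$. Grouping the first sum by rays shows that $\lambda$ is an integer combination of the integers $\widehat X_w(\vv y,\vv z)$ and $\widehat Y_{\vv v_i}(\vv y,\vv z)$. Hence the graph is integral, and we may reduce each of these integers modulo $M$.

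Fix $\vv p$, $p'$ and $\vv y\neq\vv0$, and let $\vv z$ vary. The first sum is constant. Modulo $M$, the second sum reduces to the one term with $\vv y=\pm\vv v_i$. Since $3\nmid\varepsilon_i$, this term takes the residues $0,3^a,-3^a$ equally often. As $\zeta^{3^a}=\omega$, we get $\sum_{\vv z}\zeta^\lambda=0$.

If instead $\vv y=\vv0$, then $\lambda\equiv c(\vv p)-w(\vv0)\pmod M$ by Lemma \ref{lem:sets} and \eqref{eq:inv}. There are $45$ choices for $(p',\vv z)$, so \eqref{eq:trace} gives
\[
15KM\cdot U(2\pi/M)_{u,u}=45\,\zeta^{-w(\vv0)}\sum_jn_j\zeta^j.\qedhere
\]
\end{proof}

\subsection{Graphs with small sedentariness}

We can now combine the two ingredients.

\begin{thm}\label{thm:small}
Let $M\geq9$ be a power of $3$, and let $\kappa=3240M^2(\log M)^{3/2}$. For every $n=15M\cdot5^k$ with $n\geq\kappa$, there is an integral Cayley graph on an abelian group of order $n$ such that
\[
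n^{-M/3}\leq|U(2\pi/M)_{u,u}|\leq(\kappa/n)^{M/3}.
\]
\end{thm}

\begin{proof}
Let $K=5^k$, so that $K\geq216M$. Distribute $(K-1)/4$ blocks of size four among $M$ coordinates as evenly as possible, and add $1$ to coordinate $0$. The resulting vector $\vv n'$ has the sum and residues required in Proposition \ref{prop:realize}, and its entries are at least $K/M-4\geq K/(2M)$. Put
\[
\bar n_j=\tfrac13\big(n'_j+n'_{j+M/3}+n'_{j+2M/3}\big).
\]
Then $\bar n_j\geq K/(2M)$ and $\sum_j\bar n_j\zeta^j=0$, and the vector $\vv c=(\vv n'-\bar{\vv n})/4$ lies in $V$.

Apply Lemma \ref{lem:lattice} with $R=(n/\kappa)^{M/3}$, for which $\eta=K/(8M)$. With $\vv x$ as in the lemma, let $\vv n=\bar{\vv n}+4\vv x$. Its entries are nonnegative. It lies in $\vv n'+4\Lambda$, so it has the same sum and the same residues modulo $4$ as $\vv n'$. Moreover,
\[
\Big|\sum_jn_j\zeta^j\Big|\leq\frac{4\sqrt M\,\eta}{R}\leq\frac KR.
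\]
Proposition \ref{prop:realize} now gives an integral Cayley graph with $|U(2\pi/M)_{u,u}|\leq1/R$. It is $2$-divisible by Lemma \ref{lem:groups}, so the lower bound follows from Proposition \ref{prop:norm}.
\end{proof}

\begin{cor}\label{cor:main}
Among the integral Cayley graphs of odd order at most $n$, the following hold for all large $n$.
\begin{enumerate}
\item For a fixed power $M\geq9$ of $3$, the least value of $|U(2\pi/M)_{u,u}|$ lies between $n^{-M/3}$ and $(5\kappa)^{M/3}n^{-M/3}$.
\item The least sedentariness $\sed_n$ satisfies \eqref{eq:main}.
\end{enumerate}
\end{cor}

\begin{proof}
The lower bounds come from Proposition \ref{prop:norm} and Theorem \ref{thm:vt}. If $n\geq5\kappa$, then some number $15M\cdot5^k$ lies in $(n/5,n]$, and Theorem \ref{thm:small} gives the upper bound in (1). For (2), take the largest power $M$ of $3$ with $15\kappa\leq n$. Then $\sed_n\leq3^{-M/3}$, and $M$ is at least a constant multiple of $\sqrt n\,(\log n)^{-3/4}$.
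\end{proof}

Passing to a component does not change the return amplitude, so the corollary also holds for connected Cayley graphs.

\section{Non-integral graphs}\label{sec:nonint}

Integrality cannot simply be deleted from Theorem \ref{thm:vt}. For the cycle $C_5$ and $k\in\Z$, we have
\[
5\,|U(4\pi k/5)_{u,u}|=|1+4\cos(2\pi k/\sqrt5)|,
\]
which comes arbitrarily close to zero. However, by periodicity, an integral graph is sedentary exactly when its return amplitudes have no real zero. In this form the theorem does extend.

We use two classical results from \cite[Chapters 2 and 12]{Bak}. The first is the Gelfond--Schneider theorem: if $x\neq0$ and $\beta$ is an irrational algebraic number, then $e^x$ and $e^{\beta x}$ are not both algebraic. The second is due to Gelfond and Tijdeman: if $\xi_1,\xi_2,\xi_3$ are linearly independent over $\Q$, and so are $\eta_1,\eta_2,\eta_3$, then at least two of the numbers $\xi_i$ and $e^{\xi_i\eta_j}$ are algebraically independent.

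Schanuel's conjecture, which is open, asserts that $\Q(x_1,\dots,x_r,e^{x_1},\dots,e^{x_r})$ has transcendence degree at least $r$ whenever $x_1,\dots,x_r$ are linearly independent over $\Q$. It is applied to real zeros of exponential polynomials in a similar way in \cite{COW}.

\begin{thm}\label{thm:nonint}
Let $\Gamma$ be a $q$-divisible graph, for instance any graph in Lemma \ref{lem:groups}. If its eigenvalues generate a field $F$ of degree at most three over $\Q$, then $U(t)_{u,u}\neq0$ for all $t\in\R$. If Schanuel's conjecture is true, then no condition on $F$ is needed.
\end{thm}

\begin{proof}
Let $\beta_1,\dots,\beta_r$ be a basis of the additive group $G\subset\R$ generated by the numbers $d-\lambda$. Note that $r\leq[F:\Q]$. The group ring $\Z[G]$ is a ring of Laurent polynomials in $r$ variables, and we order its monomials $X^\beta$ by the size of $\beta$. Put
\[
P=\sum_\lambda m_\lambda X^{\lambda-d}\qquad\text{and}\qquad P^\star=\sum_\lambda m_\lambda X^{d-\lambda}.
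\]
Suppose that $Q\in\Z[G]$ divides both, and let $p$ be a prime factor of $q$. The highest and lowest coefficients of $Q$ divide $m_d$, so they are prime to $p$. On the other hand, $P\equiv1\pmod p$, so $Q$ reduces to a single term modulo $p$. Hence $Q$ has only one term. By Gauss's lemma, $P$ and $P^\star$ are coprime in $\Q[G]$.

Suppose that $U(t)_{u,u}=0$, so that $t\neq0$. By \eqref{eq:trace} and complex conjugation, the homomorphism $X^\beta\mapsto e^{\ii t\beta}$ kills both $P$ and $P^\star$. Its kernel in $\Q[G]$ is a prime ideal containing two coprime elements, and so it has height at least two. Therefore the field $E=\Q(e^{\ii t\beta_1},\dots,e^{\ii t\beta_r})$ satisfies
\begin{equation}\label{eq:trdeg}
\operatorname{trdeg}E\leq r-2.
\end{equation}

This is impossible for $r=1$, and for $r=2$ it contradicts the Gelfond--Schneider theorem. If $r=[F:\Q]=3$, then each $\beta_i\beta_j$ is a rational combination of $\beta_1,\beta_2,\beta_3$, so each $e^{\ii t\beta_i\beta_j}$ is algebraic over $E$. Taking $\xi_i=\beta_i$ and $\eta_j=\ii t\beta_j$ gives $\operatorname{trdeg}E\geq2$, again contradicting \eqref{eq:trdeg}. For general $r$, Schanuel's conjecture with $x_j=\ii t\beta_j$ gives $\operatorname{trdeg}E(t)\geq r$, which also contradicts \eqref{eq:trdeg}.
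\end{proof}

\begin{expl}
The eigenvalues of a Cayley graph on an abelian group of exponent $5$, $7$ or $9$ lie in a real cyclotomic field of degree at most three. So the return amplitude of such a graph never vanishes.
\end{expl}

\section{Future work}\label{sec:future}

We have improved the lower bound on sedentariness in integral Cayley graphs of odd order, extended it to other vertex-transitive graphs, and found limits to both improvements. Several questions remain.

By Corollary \ref{cor:main}, every limit point of $\log\log(1/\sed_n)/\log n$ lies in $[\frac12,1]$. Does this ratio converge, and to what? The squares of the eigenvalues sum to less than $n^2$, so there are only $\exp(O(n^{2/3}))$ possible integral spectra. This suggests the value $\frac23$, but we have no proof of it.

The graph in Example \ref{ex:counter} is probably far from the smallest of its kind. For which odd $n$ is every integral vertex-transitive graph on $n$ vertices sedentary? By Theorem \ref{thm:vt}, every odd prime power has this property.

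Finally, can Theorem \ref{thm:nonint} be proved for all Cayley graphs of odd order without Schanuel's conjecture?

\end{document}
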